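\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\TTT}{(\mathrm{TT})/\mathrm{T}}
\newcommand{\TTwm}{(\mathrm{TT})_{\mathrm{wm}}}
\DeclareMathOperator{\disp}{disp}

\title[Superrigidity via a generic conjugate]
{Superrigidity from Chevalley groups into acylindrically hyperbolic groups
via a generic conjugate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
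We give a short proof of Mimura's superrigidity theorem for homomorphisms from
elementary Chevalley groups over finitely generated commutative rings, and from
their $L_2$-measure equivalent relatives, to acylindrically hyperbolic groups.
The idea is to apply property $(\mathrm{T})$ to the elementary group over the
coordinate ring of the Chevalley group scheme. The proof uses no bounded
generation, no relative property $(\mathrm{T})$, no property $(\mathrm{TTT})$ and
no induction theorem for bounded cohomology.
\end{abstract}

\keywords{Kazhdan groups; Generic elements; Quasi-cocycles; Measure equivalence;
Acylindrical actions}

\maketitle

\section{Main result}

A higher rank lattice has no homomorphism with infinite image to the mapping class
group $\MCG(\Sigma_g)$ of a closed oriented surface, by Kaimanovich--Masur
\cite{KM} and Farb--Masur \cite{FM}. Nor has it one to the outer automorphism group
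$\Out(F_N)$ of a free group, by Bridson--Wade \cite{BW}. Mimura found the same
phenomenon outside the arithmetic world, first for universal lattices \cite{Mim11}
and then in the following generality \cite[Theorem~1.1]{Mim18}. Our purpose is to
give a simpler proof of his theorem.

\begin{theorem}[Mimura]\label{thm:main}
Fix a reduced irreducible classical root system $\Phi$ of rank at least $2$ and a
finitely generated commutative ring $A$ with $1$. Suppose that
\begin{itemize}
\item $\Gamma$ is a quotient of a subgroup of finite index in $\E(\Phi,A)$, and
\item $\Lambda$ is measure equivalent to $\Gamma$, through a coupling whose cocycle
from $\Gamma$ to $\Lambda$ is $L_2$-integrable.
\end{itemize}
Let $H$ be the image of a homomorphism $\Lambda\to G$.
\begin{enumerate}[$(i)$]
\item If $G$ is acylindrically hyperbolic, then $H$ is absolutely elliptic: it has
bounded orbits in every acylindrical isometric action of $G$ on a hyperbolic
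geodesic space.
\item If $G=\MCG(\Sigma_g)$ or $G=\Out(F_N)$, then $H$ is finite.
\end{enumerate}
\end{theorem}

Here ``classical'' means crystallographic, so the exceptional types are included.
We write $\bG$ for the simply connected Chevalley--Demazure group scheme of type
$\Phi$. The group $\E(\Phi,A)$ is the subgroup of $\bG(A)$ generated by the root
elements $x_\alpha(a)$, for $\alpha\in\Phi$ and $a\in A$.

A \emph{coupling} of $\Gamma$ and $\Lambda$ is a non-zero $\sigma$-finite measure
space $(\Omega,m)$ with commuting measure preserving actions of the two groups, such
that
\[
\Omega=\bigsqcup_{\lambda\in\Lambda}\lambda X=\bigsqcup_{\gamma\in\Gamma}\gamma Y
\]
for some sets $X$ and $Y$ of finite measure. Define $p\colon\Omega\to\Lambda$ by
$\omega\in p(\omega)X$, so that $p(\lambda\omega)=\lambda p(\omega)$. The cocycle
from $\Gamma$ to $\Lambda$ is $(\gamma,x)\mapsto p(\gamma x)^{-1}$. It is
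\emph{$L_2$-integrable} if
\begin{equation}\label{eq:L2}
\int_X|p(\gamma x)|^2\,dm(x)<\infty\qquad\text{for all }\gamma\in\Gamma,
\end{equation}
where $|\cdot|$ is a word length on $\Lambda$. This condition presupposes that
$\Lambda$ is finitely generated, which is no restriction here because property
$(\mathrm{T})$ is invariant under measure equivalence \cite{Fur}.

An isometric action is \emph{acylindrical} if, for each $\epsilon>0$, there is a
uniform bound on the number of elements that move each of two sufficiently distant
points by at most $\epsilon$. A group is \emph{acylindrically hyperbolic} if it has
such an action on a hyperbolic geodesic space with more than two limit points
\cite{Osin}.

\medskip
\noindent\textit{Convention.} Groups are discrete, representations are unitary, and
null sets are ignored. A \emph{Kazhdan group} is a group with property
$(\mathrm{T})$.

\section{Strategy of the proof of Theorem~\ref{thm:main}}\label{sec:strategy}

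We keep the two boundedness properties around which \cite{Mim18} is built.

\begin{definition}
Let $\pi$ be a representation of a group $\Gamma$ on a Hilbert space $\cH$. A map
$q\colon\Gamma\to\cH$ is a \emph{quasi-cocycle} if its \emph{defect}
$\sup_{a,b}\|q(ab)-q(a)-\pi(a)q(b)\|$ is finite. The group has \emph{property
$\TTT$} if $q$ is bounded whenever $\pi$ has no non-zero invariant vector. It has
\emph{property $\TTwm$} if $q$ is bounded whenever $\pi$ is \emph{weakly mixing},
that is, has no non-zero finite dimensional subrepresentation.
\end{definition}

Theorem~\ref{thm:main} is the combination of the next two statements.

\begin{theorem}\label{thm:wm}
For $\Lambda$ as in Theorem~\ref{thm:main}, every subgroup of finite index in
$\Lambda$ has property $\TTwm$.
\end{theorem}

\begin{proposition}\label{prop:targets}
Conclusions $(i)$ and $(ii)$ of Theorem~\ref{thm:main} hold for every finitely
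generated group $\Lambda$ whose subgroups of finite index all have property $\TTwm$.
\end{proposition}

The substance lies in Theorem~\ref{thm:wm}, and above all in property $\TTT$ for
$\Gamma$. Property $(\mathrm{T})$ for $\Gamma$ cannot be enough for this, since there
are infinite hyperbolic Kazhdan groups. We use the following stronger condition.

\begin{definition}\label{def:envelope}
Let $S$ be a finite generating set of a group $\Gamma$. A \emph{Kazhdan envelope} of
$(\Gamma,S)$ is a Kazhdan group $K$, with a finite subset $T$, such that for each
$\gamma\in\Gamma$ some homomorphism $\rho\colon K\to\Gamma$ satisfies
\[
\rho(T)\supseteq S\cup\gamma^{-1}S\gamma .
\]
\end{definition}

For $\Gamma=\E(\Phi,A)$ one can take $K=\E(\Phi,R)$, where $R$ is the coordinate
ring of $\bG$ over $A$. The set $T$ consists of $S$ and its conjugate by the generic
element, and $\rho$ is evaluation at $\gamma$ (Section~\ref{sec:key}).

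An envelope gives $\TTT$ for a simple reason. A quasi-cocycle defines an approximate
affine action. Because $K$ is Kazhdan, some point $v$ is almost fixed by $\rho(T)$,
with an error that does not depend on $\rho$. Then $v$ and $\gamma\cdot v$ are both
almost fixed by $S$. Such points form a bounded set, so $\gamma$ cannot move the
origin far.

Let us compare this with \cite{Mim18}. There a quasi-cocycle is first bounded on the
root subgroups. That step needs relative property $(\mathrm{T})$ for several
semidirect products, depending on $\Phi$, and Ozawa's theorem \cite{Oza} upgrading
it to relative property $(\mathrm{TTT})$. A bounded generation lemma then extends
the bound to conjugates of root elements, and a spectral gap argument extends it to
$\Gamma$. The passage to $\Lambda$ uses the Monod--Shalom theorem
\cite[Theorem~4.4]{MS} on induction in bounded cohomology.

In the present proof nothing has to be shown about root subgroups, and there are no
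cases. Relative property $(\mathrm{T})$, Ozawa's theorem and bounded generation all
drop out, and an elementary maximum principle replaces the Monod--Shalom theorem.
Apart from textbook facts, Theorem~\ref{thm:wm} uses only the two results stated in
Section~\ref{sec:key}: property $(\mathrm{T})$ for elementary groups, and their
normality. Both are also inputs to \cite{Mim18}.

\begin{remark}[Sources of the ideas]
The route through $\TTT$, induction and $\TTwm$ is Mimura's, and
Section~\ref{sec:ah} follows him and Bridson--Wade. Combining the generic element
with normality is Stepanov's technique \cite{Ste}. It underlies
\cite[Lemma~4.2]{Mim18}, where it serves to bound word lengths. Lemma~\ref{lem:fixed}
is a variant of the rescaling argument of Mok \cite{Mok}, Korevaar--Schoen \cite{KS}
and Shalom \cite{Sha00}. Playing conjugation against a spectral gap, as in
Proposition~\ref{prop:criterion}, comes from \cite{Sha06} and
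\cite[Lemma~3.4]{Mim18}. The use of weak mixing in induction is Furman's \cite{Fur},
and Lemma~\ref{lem:cover} is modelled on the classical maximal atom argument for
stationary measures. The main new step is to apply property $(\mathrm{T})$ over $R$,
uniformly across all evaluations.
\end{remark}

\section{Measure equivalence, and a criterion for property $\TTT$}\label{sec:general}

The results of this section concern abstract countable groups. After scaling, we may
assume that any given quasi-cocycle $q$ has defect at most $1$. Then $\|q(e)\|\le1$
and
\begin{equation}\label{eq:sub}
\|q(ab)\|\le\|q(a)\|+\|q(b)\|+1,\qquad \|q(a^{-1})\|\le\|q(a)\|+2 .
\end{equation}

We start with couplings, normalized by $m(X)=1$. Each $\gamma X$ is again a
fundamental domain for $\Lambda$. Hence the integral over $X$ of a
$\Lambda$-invariant function does not change when the function is composed with
$\gamma$. The same holds for integrals over $Y$, with the two groups exchanged.

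\begin{lemma}\label{lem:cover}
Let $\Omega$ be a coupling of $\Gamma$ and $\Lambda$. Suppose that
$F\subseteq\Lambda$ satisfies
\[
m\{x\in X: p(\gamma x)\in F\}\ge 2/3\qquad\text{for all }\gamma\in\Gamma .
\]
Then $\Lambda$ is covered by finitely many left translates of $D^3$, where
$D=FF^{-1}$.
\end{lemma}

\begin{proof}
Choose a probability measure $\mu$ on $\Gamma$ with full support, and put
$Ph=\sum_\gamma\mu(\gamma)\,h\circ\gamma$. Consider the functions
$h\in L_\infty(\Omega)$ with $0\le h\le1$ such that
\begin{equation}\label{eq:h}
\int_Xh\circ\gamma\,dm\ge2/3\quad(\gamma\in\Gamma),\qquad
h+h\circ\lambda\le1\quad(\lambda\notin D).
\end{equation}
They form a weak$^*$ compact convex set, preserved by the weak$^*$ continuous
operator $P$. This set contains the indicator function of $p^{-1}(F)$, because
$\lambda=p(\lambda\omega)p(\omega)^{-1}$. By the Markov--Kakutani theorem it contains
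some $h$ with $Ph=h$. Put
\[
u=\sup_{\lambda\in D}h\circ\lambda,\qquad M=\sup_{\lambda\in\Lambda}h\circ\lambda,
\qquad B=\{u=M>1/2\}.
\]

We check that $B$ is $\Gamma$-invariant. Every $h\circ\lambda$ is fixed by $P$, so
$u\le Pu$ and $M\le PM$. As $M$ is $\Lambda$-invariant, $M$ and $PM$ have the same
integral over $X$, and therefore $M=PM$. The functions $M\circ\gamma$ all have the
same norm in $L_2(X)$, so strict convexity forces $M\circ\gamma=M$. Finally,
$M-u\ge P(M-u)\ge0$, so the zero set of $M-u$ is $\Gamma$-invariant as well.

By \eqref{eq:h}, the set $\{h>1/2\}$ has positive measure and is contained in $B$.
Suppose that $\omega$ and $\lambda\omega$ both lie in $B$. Then $h(a\omega)>1/2$ and
$h(b\lambda\omega)>1/2$ for some $a,b\in D$. Hence $b\lambda a^{-1}\in D$, and so
$\lambda\in D^3$.

The translates $\lambda B$ are $\Gamma$-invariant, and they all meet $Y$ in the same
positive measure. Since $m(Y)<\infty$, there is a finite maximal family of pairwise
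disjoint translates $\lambda_1B,\dots,\lambda_kB$. Any $\lambda B$ meets some
$\lambda_iB$, and then $\lambda_i^{-1}\lambda\in D^3$.
\end{proof}

\begin{proposition}\label{prop:ME}
Suppose that $\Gamma$ has property $\TTT$, and that a finitely generated group
$\Lambda$ has a coupling with $\Gamma$ satisfying \eqref{eq:L2}. Then every subgroup
of finite index in $\Lambda$ has property $\TTwm$.
\end{proposition}

\begin{proof}
Let $\Lambda_0$ have finite index, with $\Lambda=\bigsqcup_i\Lambda_0t_i$. Then
$\bigsqcup_it_iX$ is a fundamental domain for $\Lambda_0$, and the associated map
$p_0$ satisfies $p_0(\gamma t_ix)=t_i\,p(\gamma x)\,t_j^{-1}$ for some $j$. As
$\Lambda_0$ is undistorted in $\Lambda$, it inherits \eqref{eq:L2}. So it is enough
to treat $\Lambda$ itself.

Let $q$ be a quasi-cocycle of defect at most $1$ for a weakly mixing representation
$(\sigma,V)$ of $\Lambda$. We may take $V$ separable. Let $\cH$ be the Hilbert space
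of measurable maps $f\colon\Omega\to V$ with $f(\lambda\omega)=\sigma(\lambda)f(\omega)$
and $\|f\|^2=\int_X\|f(x)\|^2\,dm<\infty$. The group $\Gamma$ acts unitarily on it by
$\pi(\gamma)f=f\circ\gamma^{-1}$.

Suppose that $f$ is $\pi$-invariant. After dividing by $1+\|f(\omega)\|$, we may
assume that $f$ is bounded. The positive trace class operator
\[
\xi\longmapsto\int_Y\langle\xi,f(y)\rangle f(y)\,dm(y)
\]
commutes with $\sigma$, because $Y$ can be replaced by $\lambda Y$. Its eigenspaces
for non-zero eigenvalues are finite dimensional subrepresentations, so it is zero.
Taking the trace gives $f=0$.

For $a,b\in\Lambda$ put $c(a,b)=\sigma(a)q(a^{-1}b)$. This map is
$\Lambda$-equivariant, and it satisfies $\|c(a,b)+c(b,d)-c(a,d)\|\le1$. Define
\[
Q(\gamma)(\omega)=c\bigl(p(\omega),p(\gamma^{-1}\omega)\bigr),\qquad\text{so that}\qquad
\|Q(\gamma^{-1})\|^2=\int_X\|q(p(\gamma x))\|^2\,dm(x).
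\]
This integral is finite by \eqref{eq:L2} and \eqref{eq:sub}. Thus $Q$ takes values in
$\cH$, and it is a quasi-cocycle for $\pi$ of defect at most $1$. By property $\TTT$,
it is bounded by some $L>0$.

Chebyshev's inequality now shows that Lemma~\ref{lem:cover} applies to
$F=\{\lambda:\|q(\lambda)\|\le2L\}$. By \eqref{eq:sub}, $q$ is bounded on each
translate of $(FF^{-1})^3$, and therefore on $\Lambda$.
\end{proof}

We turn to the criterion, for which we need the following standard facts
\cite[Chapters~1 and~2]{BHV}. Kazhdan groups are finitely generated, and their
quotients and finite index subgroups are Kazhdan. Their cocycles with values in
Hilbert spaces are coboundaries (Delorme's theorem). If $S$ is a finite generating
set of a Kazhdan group and $\pi$ has no non-zero invariant vector, then for some
$\kappa>0$,
\begin{equation}\label{eq:gap}
\kappa\|u\|\le\max_{s\in S}\|\pi(s)u-u\|\qquad\text{for all vectors }u .
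\end{equation}

Given a quasi-cocycle $q$ for $\pi$ of defect at most $1$, write
\[
a\cdot v=\pi(a)v+q(a),\qquad \disp_T(v)=\max_{t\in T}\|t\cdot v-v\| .
\]
Each map $v\mapsto a\cdot v$ is an isometry, and
$\|(ab)\cdot v-a\cdot(b\cdot v)\|\le1$.

\begin{lemma}\label{lem:fixed}
Let $T$ be a finite subset of a Kazhdan group $K$. There is a constant $C=C(K,T)$
such that, for every representation of $K$ and every quasi-cocycle of defect at most
$1$, some vector $v$ has $\disp_T(v)\le C$.
\end{lemma}

\begin{proof}
We may enlarge $T$ to a symmetric generating set. If the lemma fails, there are pairs
$(\pi_n,q_n)$ for which $r_n=\inf_v\disp_T(v)$ tends to infinity. Choose $v_n$ with
$\disp_T(v_n)\le2r_n$, and put
\[
b_n(k)=(k\cdot v_n-v_n)/r_n .
\]
Then $b_n$ has defect at most $1/r_n$ and norm at most $2$ on $T$, so each sequence
$(b_n(k))_n$ is bounded. Along a free ultrafilter, the maps $b_n$ therefore define a
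cocycle for the ultraproduct of the representations $\pi_n$. By Delorme's theorem,
there are vectors $w_n$ such that $\pi_n(t)w_n+b_n(t)-w_n$ tends to $0$ along the
ultrafilter for each $t\in T$. The vectors $u_n=v_n+r_nw_n$ satisfy
\[
t\cdot u_n-u_n=r_n\bigl(\pi_n(t)w_n+b_n(t)-w_n\bigr).
\]
Hence $\disp_T(u_n)<r_n$ for some $n$, contrary to the definition of $r_n$.
\end{proof}

\begin{proposition}\label{prop:criterion}
If $(\Gamma,S)$ has a Kazhdan envelope, then $\Gamma$ has property $\TTT$.
\end{proposition}

\begin{proof}
Let $(K,T)$ be the envelope, and let $C=C(K,T)$. Being a quotient of $K$, the group
$\Gamma$ is Kazhdan. Let $q$ be a quasi-cocycle of defect at most $1$ for a
representation $\pi$ of $\Gamma$ without non-zero invariant vectors. By
\eqref{eq:gap},
\begin{equation}\label{eq:near}
\kappa\|u\|\le\disp_S(u)+\disp_S(0)\qquad\text{for all }u .
\end{equation}

Fix $\gamma\in\Gamma$ and take $\rho$ as in Definition~\ref{def:envelope}.
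Lemma~\ref{lem:fixed}, applied to $q\circ\rho$, gives a vector $v$ that is moved at
most $C$ by every element of $S\cup\gamma^{-1}S\gamma$. Put $w=\gamma\cdot v$. For
$s\in S$ and $s'=\gamma^{-1}s\gamma$ we have $s\gamma=\gamma s'$, and so
\[
\|s\cdot w-w\|\le\|\gamma\cdot(s'\cdot v)-\gamma\cdot v\|+2\le C+2 .
\]
Applying \eqref{eq:near} to $v$ and to $w$, we obtain
\[
\|q(\gamma)\|=\|w-\pi(\gamma)v\|\le\frac{2}{\kappa}\bigl(C+1+\disp_S(0)\bigr).
\]
The right-hand side does not involve $\gamma$.
\end{proof}

\section{Key theorem: Kazhdan envelopes for elementary Chevalley groups}\label{sec:key}

Let $\Phi$ be as in Theorem~\ref{thm:main}, and let $R$ be a commutative ring with
$1$. We quote two results.
\begin{enumerate}[$(a)$]
\item (Ershov--Jaikin-Zapirain--Kassabov \cite[Theorem~1.1]{EJK}.) If $R$ is finitely
generated, then $\E(\Phi,R)$ is a Kazhdan group.
\item (Taddei \cite{Tad}; Suslin and Kope\u{\i}ko for the matrix groups of types
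$A$--$D$.) The subgroup $\E(\Phi,R)$ is normal in $\bG(R)$.
\end{enumerate}

\begin{theorem}\label{thm:key}
Let $\Gamma$ be as in Theorem~\ref{thm:main}. Then $(\Gamma,S)$ has a Kazhdan
envelope for some finite generating set $S$.
\end{theorem}

In type $A_{n-1}$, the ring in the proof below is $R=A[x_{ij}]/(\det(x_{ij})-1)$. The
element $g$ is the matrix $(x_{ij})$, and $\rho_\gamma$ substitutes the entries of
$\gamma$ for the variables.

\begin{proof}
An envelope of a group is also an envelope of each of its quotients. We may therefore
assume that $\Gamma$ has finite index in $\E(\Phi,A)$. By $(a)$, it has a finite
generating set $S$.

Let $R=A\otimes_{\Z}\Z[\bG]$ be the coordinate ring of $\bG$ over $A$. It is a
finitely generated commutative ring containing $A$. Let $g\in\bG(R)$ be the generic
element, which corresponds to the identity map of $R$. Evaluation at a point
$\gamma\in\bG(A)$ is an $A$-algebra homomorphism $R\to A$. It induces a homomorphism
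\[
\rho_\gamma\colon\bG(R)\to\bG(A)
\]
that is the identity on $\bG(A)$ and sends $g$ to $\gamma$. Since $\rho_\gamma$ sends
root elements to root elements, it maps $\E(\Phi,R)$ into $\E(\Phi,A)$. Put
\[
T=S\cup g^{-1}Sg,\qquad
K=\{k\in\E(\Phi,R):\rho_\gamma(k)\in\Gamma\text{ for all }\gamma\in\Gamma\}.
\]
By $(b)$, we have $T\subseteq\E(\Phi,R)$. For $\gamma\in\Gamma$ we have
$\rho_\gamma(T)=S\cup\gamma^{-1}S\gamma\subseteq\Gamma$, and hence $T\subseteq K$.

The group $K$ is an intersection of subgroups of $\E(\Phi,R)$ of index at most
$[\E(\Phi,A):\Gamma]$. By $(a)$, $\E(\Phi,R)$ is Kazhdan and thus finitely generated,
so it has only finitely many such subgroups. Therefore $K$ has finite index and is
Kazhdan. The restrictions $\rho_\gamma\colon K\to\Gamma$ show that $(K,T)$ is an
envelope.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wm}]
Theorem~\ref{thm:key} and Proposition~\ref{prop:criterion} give property $\TTT$ for
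$\Gamma$. Now apply Proposition~\ref{prop:ME}.
\end{proof}

\section{Acylindrical hyperbolicity, and the proof of the main theorem}\label{sec:ah}

For item $(i)$ we use two results.
\begin{enumerate}[$(a)$]
\setcounter{enumi}{2}
\item A group acting acylindrically on a hyperbolic geodesic space with unbounded
orbits is virtually $\Z$ or acylindrically hyperbolic \cite[Theorem~1.1]{Osin}.
\item An acylindrically hyperbolic group $H$ has an unbounded quasi-cocycle with
values in $\ell_2(H)$. See Hamenst\"adt \cite{Ham}, or \cite[Corollary~1.7]{HO}
together with \cite[Theorem~1.2]{Osin}.
\end{enumerate}
For item $(ii)$ we use, as in \cite{Mim18}, the structure of subgroups of the two
targets. In $(e)$ and $(f)$, acylindrical hyperbolicity follows from the cited
statements by \cite[Theorem~1.2]{Osin}.
\begin{enumerate}[$(a)$]
\setcounter{enumi}{4}
\item For $g\ge2$, a subgroup of $\MCG(\Sigma_g)$ is virtually abelian or has a
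finite index subgroup with an acylindrically hyperbolic quotient
\cite[Theorem~8.10]{DGO}.
\item For $N\ge3$, a subgroup of $\Out(F_N)$ contains a fully irreducible element or
virtually fixes the conjugacy class of a non-trivial proper free factor
(Handel--Mosher; see \cite[Theorem~0.1]{Hor}). In the first case it is virtually $\Z$
or acylindrically hyperbolic, since such an element is a loxodromic WPD isometry of
the hyperbolic complex of free factors \cite{BF}.
\item Every non-trivial subgroup of the kernel of $\Out(F_N)\to\mathrm{GL}(N,\Z)$ maps
onto $\Z$ (Bass--Lubotzky; see \cite[Corollary~2.9]{BW}).
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:targets}]
Call a finitely generated group \emph{rigid} if none of its finite index subgroups
maps onto $\Z$ or onto an acylindrically hyperbolic group. Rigidity passes to
quotients and to finite index subgroups. A rigid group that is virtually abelian or
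virtually free is finite.

The regular representation of an infinite group is weakly mixing, and remains so when
pulled back along a surjection. For acylindrically hyperbolic groups it has an
unbounded quasi-cocycle by $(d)$. For $\Z$ it has the unbounded cocycle
$n\mapsto1_{[n,\infty)}-1_{[0,\infty)}$. The hypothesis therefore implies that
$\Lambda$ is rigid, and so is its image $H$.

Item $(i)$ now follows from $(c)$, because the restriction to $H$ of an acylindrical
action is acylindrical.

For item $(ii)$, we show that a rigid subgroup $H$ of either target is finite. If
$g\le1$ or $N\le2$, the target is virtually free and this is clear. For
$\MCG(\Sigma_g)$ with $g\ge2$, it follows from $(e)$.

For $\Out(F_N)$ with $N\ge3$, we induct on $N$ as in \cite[Proposition~2.1]{BW}. By
$(f)$, after passing to a finite index subgroup, $H$ fixes the conjugacy class of a
non-trivial proper free factor $L$. As $L$ is its own normalizer, we obtain a
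homomorphism
\[
H\to\Out(L)\times\Out\bigl(F_N/\langle\!\langle L\rangle\!\rangle\bigr).
\]
Its image is finite by induction, so we may replace $H$ by its kernel. Then $H$ acts
trivially on $H_1(L)$ and on $H_1(F_N)/H_1(L)$. The image of $H$ in
$\mathrm{GL}(N,\Z)$ thus lies in a free abelian group of block unitriangular
matrices, and it is trivial by rigidity. By $(g)$ and rigidity again, $H$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:wm} shows that Proposition~\ref{prop:targets} applies to $\Lambda$.
\end{proof}

\section{Final remark on the case $\Lambda=\Gamma$}

Quasi-cocycles are needed above only to carry the argument across the coupling. For
$\Gamma$ itself, the envelope can be applied to the hyperbolic space directly, even
when the action is not acylindrical.

\begin{proposition}
A group $\Gamma$ as in Theorem~\ref{thm:main} has no isometric action on a hyperbolic
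geodesic space $W$ with two independent loxodromic elements.
\end{proposition}

\begin{proof}
Suppose it has one, and let $(K,T)$ be an envelope of $(\Gamma,S)$, with $T$
generating $K$. There is a constant $C$ such that, for every homomorphism
$\rho\colon K\to\Gamma$, some point of $W$ is moved at most $C$ by $\rho(T)$.
Otherwise the rescaling in Lemma~\ref{lem:fixed} would give an action of $K$ on a
complete $\mathbb{R}$-tree with no fixed point, which property $(\mathrm{T})$ forbids
\cite[Chapitre~6]{HV}.

Let $W_C$ be the set of points moved at most $C$ by $S$. For each $\gamma$, the
envelope gives a point $v$ with $v\in W_C$ and $\gamma v\in W_C$. The set $W_C$ stays
within bounded distance of a quasi-axis of each of the two independent loxodromic
elements, so it is bounded. Hence $\Gamma$ has bounded orbits, a contradiction.
\end{proof}

\end{document}
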